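\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{cor}[theo]{{\bfseries Corollary}}
\newtheorem{df}[theo]{{\bfseries Definition}}

\def \pp {{\mathbf p}}
\def \vv {{\mathbf v}}
\def \SX {{\mathbf S_X}}
\def \SY {{\mathbf S_Y}}

\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.5}

\begin{document}

\title{\bfseries The Iterated Prisoner's Dilemma:\\ Good Strategies from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akin determined the memory-one plans for the iterated Prisoner's Dilemma which sustain cooperation as a Nash
equilibrium, and among them the \emph{good} plans, against which an opponent earns the cooperative payoff only when
both players do. We give a shorter proof of his theorem. One inequality compares what the opponent gains above the
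cooperative payoff with what she loses below it, and an explicit reply turns it into an equation. Both
characterizations, in both directions, are then read from the sign of one coefficient. The proof uses no Markov chain
theory, and no boundary plan needs separate treatment.
\end{abstract}

\section{Good Plans for the Iterated Prisoner's Dilemma}

In a round of the \emph{Prisoner's Dilemma}, players X and Y decide simultaneously whether to cooperate ($c$) or to
defect ($d$). We write the choice of X first, and number the outcomes as in the following chart, whose rows are the
two \emph{payoff vectors}.
\begin{equation}\label{chart}
\begin{array}{|c||c|c|c|c|}\hline
 & \ 1: cc \ & \ 2: cd \ & \ 3: dc \ & \ 4: dd \ \\ \hline\hline
\SX & R & S & T & P \\ \hline
\SY & R & T & S & P \\ \hline
\end{array}
\end{equation}
The standing assumptions are
\begin{equation}\label{order}
T \ > \ R \ > \ P \ > \ S \qquad \mbox{and} \qquad 2R \ > \ T+S.
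\end{equation}
A \emph{distribution} is a probability vector $\vv=(v_1,v_2,v_3,v_4)$ on the outcomes. It gives the players the
expected payoffs $s_X=\vv\cdot\SX$ and $s_Y=\vv\cdot\SY$.

\begin{prop}\label{pareto} A distribution has $s_X=s_Y=R$ iff $v_1=1$. \end{prop}

{\bfseries Proof:} The first entry of $\SX+\SY=(2R,\,T+S,\,T+S,\,2P)$ exceeds the others, so $s_X+s_Y=2R$ forces
$v_1=1$. The converse is clear. \hfill $\Box$
\vspace{.5cm}

In a single round each player does better by defecting, although both prefer $cc$ to $dd$. Repetition offers a way
out, because a defection can be answered in later rounds. Axelrod [4] is the classic account. We use the vocabulary of
Akin [2].

Fix the \emph{initial plays} of the two players, pure or mixed, in any way at all. A \emph{general plan} assigns a
probability of cooperating to each nonempty finite history of outcomes. A \emph{plan}, without the adjective, is one
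of memory one: it is a vector $\pp=(p_1,p_2,p_3,p_4)$, where $p_i$ is the probability that X cooperates when the last
outcome was number $i$. It is \emph{agreeable} if $p_1=1$. The agreeable plan $(1,1,0,0)$, under which X never changes
his play, is called $Repeat$.

Suppose that X uses $\pp$ and Y uses a general plan, and let $\vv^n$ be the distribution of the outcome of round $n$.
A \emph{limit distribution} is a limit point of the averages $\frac1N\sum_{n=1}^N\vv^n$. By compactness there is at
least one, and there may be many.

\begin{df}\label{good} An agreeable plan $\pp$ is \emph{of Nash type} if $s_Y\leq R$ for every general plan of Y and
every resulting limit distribution. It is \emph{good} if every such distribution with $s_Y\geq R$ has $s_X=s_Y=R$.
\end{df}

Press and Dyson [8] discovered that a memory-one player can impose a linear relation on the long run payoffs. Building
on their work, and on that of Hilbe, Nowak and Sigmund [6], Akin obtained the following result, Theorem 1.5 of [2].

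\begin{theo}\label{main} An agreeable plan $\pp\neq Repeat$ is of Nash type iff
\begin{equation}\label{ineq}
\frac{T-R}{R-S}\cdot p_3 \ \leq \ 1-p_2 \qquad \mbox{and} \qquad \frac{T-R}{R-P}\cdot p_4 \ \leq \ 1-p_2,
\end{equation}
and it is good iff both inequalities hold strictly.
\end{theo}

We prove this for each choice of initial plays. So it makes no difference whether Definition \ref{good} is required
for one choice or for all.

The simplest complete proof that I know in the literature is the original one, to which Akin's later paper [3] refers.
It starts from a balance equation for $\vv$, now often called Akin's Lemma, and uses it to eliminate $v_2$ from
$(1-p_2)(s_Y-R)$. The plans with $p_2=1$ are handled separately. For the others, the signs of the two remaining
coefficients are examined in six cases, with the plans $(0,0,0,0)$ and $(0,1,1,1)$ serving as test replies. Hao, Li and
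Zhou [5] use the same elimination to obtain sufficient conditions for other bounds on $s_Y$. The description of the
good plans was extended to nonsymmetric games by Akin [1], and to discounted payoffs by Hilbe, Traulsen and Sigmund
[7], who speak of \emph{partner strategies}.

Two ingredients of the proof below are borrowed. The telescoping argument for the balance equation is that of [2,
Theorem 1.3], where it is credited to [6], and we give it in full. The reply that we use is always one of Akin's two
test plans. What is new is the inequality (\ref{key}) with its case of equality, which replaces the elimination, the
exceptional plans and the six cases. The whole proof is in the next section. The last section gives two variants of the
theorem.

\section{Gains, Losses and the Proof of the Theorem}

The idea is to measure Y's payoff from $R$. She gains at $cd$, but may provoke X into defecting. She loses at $dc$ and
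$dd$, but X may then return to cooperation. We compare the chance of provoking him, per unit gained, with the best
chance of bringing him back, per unit lost. These are
\begin{equation}\label{ab}
a \ = \ \frac{1-p_2}{T-R} \qquad \mbox{and} \qquad b \ = \ \max\Big(\frac{p_3}{R-S},\ \frac{p_4}{R-P}\Big).
\end{equation}
The inequalities (\ref{ineq}) say that $b\leq a$, and their strict versions say that $b<a$. The hypothesis
$\pp\neq Repeat$ says that $a+b>0$.

For a distribution $\vv$, define Y's \emph{gain} and \emph{loss} by
\begin{equation}\label{gl}
g \ = \ (T-R)v_2 \qquad \mbox{and} \qquad \ell \ = \ (R-S)v_3+(R-P)v_4.
\end{equation}
Thus $s_Y-R=g-\ell$, while $g+\ell$ is nonnegative and vanishes iff $v_1=1$.
\vspace{.5cm}

{\bfseries Proof of Theorem \ref{main}:} Let $w_n=v^n_3+v^n_4$ be the probability that X defects in round $n$.
Whatever Y does, $w_{n+1}=\sum_i(1-p_i)v^n_i$. Since $p_1=1$,
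\begin{equation}\label{step}
w_{n+1}-w_n \ = \ (1-p_2)v^n_2-p_3v^n_3-p_4v^n_4.
\end{equation}
The average of the left side over $n=1,\dots,N$ is $(w_{N+1}-w_1)/N$, which tends to $0$. Hence every limit
distribution satisfies
\begin{equation}\label{balance}
a g \ = \ (1-p_2)v_2 \ = \ p_3v_3+p_4v_4 \ \leq \ b\ell.
\end{equation}
As $2(ag-b\ell)=(a+b)(g-\ell)-(b-a)(g+\ell)$, we can write $ag\leq b\ell$ as
\begin{equation}\label{key}
s_Y-R \ \leq \ \frac{b-a}{b+a}\,(g+\ell).
\end{equation}

Y can achieve equality with $g+\ell>0$. Put $y=c$ if $b=p_3/(R-S)$, and $y=d$ otherwise. Let her play $d$ after $cc$
and $y$ after every other outcome, and call this plan the \emph{probe}. Under it $cc$ never occurs twice in a row, so
any limit distribution has $v_1\leq\frac12$ and $g+\ell>0$. After the first round, X can defect only when the last
outcome was not $cc$, and then Y plays $y$. So, of $dc$ and $dd$, only $dy$ can have positive weight in $\vv$. That
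outcome attains the maximum defining $b$, so (\ref{balance}) and (\ref{key}) are equations.

Now read off the signs in (\ref{key}). If $b\leq a$ then always $s_Y\leq R$, while if $b>a$ the probe has $s_Y>R$.
Thus $\pp$ is of Nash type iff $b\leq a$. If $b<a$ then $s_Y\geq R$ forces $g+\ell=0$, that is, $v_1=1$, while if
$b\geq a$ the probe has $s_Y\geq R$ and $v_1<1$. By Proposition \ref{pareto}, $\pp$ is good iff $b<a$. \hfill $\Box$
\vspace{.5cm}

{\bfseries Remarks:} (a) Here is where the saving comes from. Eliminating $v_2$ leads to an identity
$(1-p_2)(s_Y-R)=Av_3-Bv_4$. However its cases are arranged, this identity says nothing about $s_Y$ when $p_2=1$, and it
has two coefficients to test. Also, $v_2$ is missing from it, so one must return to the balance equation to see that
$v_3=v_4=0$ implies $v_1=1$, and that the test replies have $v_3>0$ or $v_4>0$. In (\ref{key}) there is one
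coefficient, it is defined for exactly the plans in the theorem, and the factor $g+\ell$ vanishes exactly at mutual
cooperation. The balance equation is used once.

(b) The proof includes the plans $(1,1,p_3,0)$ with $p_3>0$, whatever the initial plays. In [2] these are tested
against constant defection, which earns only $P$ if X opens with $d$; see the Remark after Corollary 2.2 there. The
probe against them is $(0,1,1,1)$, and it earns more than $R$ from any start.

(c) We have shown a little more than was asked. Over all general plans for Y and all limit distributions with $v_1<1$,
\begin{equation}\label{max}
\max \ \frac{s_Y-R}{g+\ell} \ = \ \frac{b-a}{b+a}.
\end{equation}
For example, take $(T,R,P,S)=(5,3,1,0)$ and let X use Tit-for-Tat, $(1,0,1,0)$. Then $a=\frac12$, $b=\frac13$, and the
maximum is $-\frac15$. The probe produces the cycle $cc,cd,dc$, for which $g=\frac23$ and $\ell=1$.

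\section{Press-Dyson Coordinates and Discounted Payoffs}

Akin gives a second form of the characterization, Theorem 1.8 of [2]. It amounts to writing the comparison of $a$ with
$b$ in other coordinates.

\begin{cor}\label{coords} Let $\pp\neq Repeat$ be agreeable, with
\[
\pp-(1,1,0,0) \ = \ \alpha\SX+\beta\SY+\gamma(1,1,1,1)+\delta(0,1,1,0).
\]
Then $\pp$ is of Nash type iff $\delta\leq(2R-T-S)\alpha$ and $\delta\leq(T-S)\alpha$, and it is good iff both hold
strictly.
\end{cor}

{\bfseries Proof:} Subtracting the first coordinate, which is $0$, from the other three gives
\begin{align*}
p_2-1 \ &= \ -\alpha(R-S)+\beta(T-R)+\delta,\\
p_3 \ &= \ \alpha(T-R)-\beta(R-S)+\delta,\\
p_4 \ &= \ -(\alpha+\beta)(R-P).
\end{align*}
Therefore
\begin{align*}
a-\frac{p_3}{R-S} \ &= \ \frac{(T-S)\,[(2R-T-S)\alpha-\delta]}{(T-R)(R-S)},\\
a-\frac{p_4}{R-P} \ &= \ \frac{(T-S)\alpha-\delta}{T-R}.
\end{align*}
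The smaller of these two numbers is $a-b$, and Theorem \ref{main} applies. \hfill $\Box$
\vspace{.5cm}

Finally, let $0<\lambda<1$ be a discount factor. In Definition \ref{good}, replace the limit distributions by the
single distribution $\vv=(1-\lambda)\sum_{n\geq1}\lambda^{n-1}\vv^n$. The same argument then recovers the description
of the partner strategies due to Hilbe, Traulsen and Sigmund [7].

\begin{theo}\label{disc} Let X open with $c$ and use an agreeable plan $\pp$, and put $r=(1-\lambda)/\lambda$. For the
discounted payoffs, $\pp$ is of Nash type iff (\ref{ineq}) holds with $p_3+r$ and $p_4+r$ in place of $p_3$ and $p_4$.
It is good iff both of these inequalities hold strictly.
\end{theo}

{\bfseries Proof:} Multiply (\ref{step}) by $(1-\lambda)\lambda^{n-1}$ and sum over $n$. Since $w_1=0$, the left side
sums to $(\lambda^{-1}-1)(v_3+v_4)$. Hence
\[
(1-p_2)v_2 \ = \ (p_3+r)v_3+(p_4+r)v_4.
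\]
Define $b$ and the probe using $p_3+r$ and $p_4+r$. Then $b>0$, and (\ref{key}) follows as before. The probe has
$v_1<1$, because the first two outcomes cannot both be $cc$. It gives equality in (\ref{key}), because X does not
defect in the first round and every later defection produces $dy$. The last paragraph of the proof of Theorem
\ref{main} now applies unchanged. \hfill $\Box$

\section*{References}

\begin{itemize}

\item[1.] E. Akin, (2015) What you gotta know to play good in the iterated Prisoner's Dilemma, Games {\bfseries 6}
175-190.

\item[2.] E. Akin, (2016) The iterated Prisoner's Dilemma: good strategies and their dynamics, in \emph{Ergodic
Theory: Advances in Dynamical Systems}, De Gruyter, Berlin, 77-107; arXiv:1211.0969. Statement numbers refer to the
version dated July, 2013.

\item[3.] E. Akin, (2017) Good strategies for the iterated Prisoner's Dilemma: Smale vs. Markov, J. Dynamics and Games
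{\bfseries 4} no. 3, 217-253.

\item[4.] R. Axelrod, \emph{The Evolution of Cooperation}, Basic Books, New York, NY, 1984.

\item[5.] D. Hao, K. Li, T. Zhou, (2018) Payoff control in the iterated Prisoner's Dilemma, Proc. IJCAI 2018;
arXiv:1807.06666.

\item[6.] C. Hilbe, M. Nowak, K. Sigmund, (2013) Evolution of extortion in iterated Prisoner's Dilemma games, PNAS
{\bfseries 110} no. 17, 6913-6918.

\item[7.] C. Hilbe, A. Traulsen, K. Sigmund, (2015) Partners or rivals? Strategies for the iterated Prisoner's Dilemma,
Games and Economic Behavior {\bfseries 92} 41-52.

\item[8.] W. Press, F. Dyson, (2012) Iterated Prisoner's Dilemma contains strategies that dominate any evolutionary
opponent, PNAS {\bfseries 109} no. 26, 10409-10413.

\end{itemize}

\end{document}
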